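\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}

\title{Hierarchical Color Counting by Counting Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In hierarchical color counting (HCC), the colors of the input points are vertices of a hierarchy, and a query asks for the number, or the total weight, of the categories that occur in a range at any level of that hierarchy. Afshani, Killmann and Larsen reduced one-dimensional HCC on a tree to weighted planar range counting on $O(n\log n)$ points. From a quoted bound for the latter problem they obtained $O(n\log^2 n/\log\log n)$ space and $O(\log n/\log\log n)$ query time.

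We give a two-paragraph proof of the reduction, and hence of their theorem from the same quoted bound. A category is absent from a query exactly when the query fits in a gap between its points, and a direct count shows that a tree has at most $2n(\log n+1)$ distinct gaps. The proof uses no tree decomposition, no recursion and no intermediate problems.
\end{abstract}

\section{Introduction}
A range counting structure preprocesses a point set so that the points in a query region can be counted quickly. In \emph{colored} range counting, every point carries a category, and each category in the region is counted only once. Categories often come in a hierarchy: a record of a sparrow is also a record of a bird and of an animal. Afshani, Killmann and Larsen~\cite{AKL} introduced a version of the problem that respects such a hierarchy. This note simplifies the proof of their main result, a data structure for tree-shaped hierarchies.

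\subsection{Problem Definitions and Motivations}
The hierarchy is a DAG $\G$ whose edges lead from a category to its super-categories, and every vertex is considered to reach itself. A \emph{category tree} is a rooted tree with its edges directed towards the root. Other orientations are treated in Section~\ref{sec:general}.

\begin{problem}[hierarchical color counting (HCC) in 1D]
The input is a set $P\subset\R$ of $n$ points, a DAG $\G$ of size $O(n)$, a color $\C(p)\in\G$ for each $p\in P$, and a weight $w(v)$ for each vertex $v\in\G$. A query is an interval $I=[x,y]$. Its answer is the total weight of the vertices reachable from $\{\C(p) : p\in P\cap I\}$. The unweighted problem is the case $w\equiv1$.
\end{problem}

\begin{problem}[weighted 2D dominance counting]
The input is a set of $m$ weighted points in the plane. The answer to a query $(q_1,q_2)$ is the total weight of the points in $(-\infty,q_1)\times(-\infty,q_2)$.
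\end{problem}

\subsection{Previous and Other Related Results}
The proof in~\cite{AKL} passes through a chain of reductions. A heavy path decomposition, analyzed level by level, produces $O(\log n)$ instances of a ``sum-max'' problem whose weights are prefix sums along the paths. Each instance is turned into rectangle stabbing, using the nearest heavier point of the same color on either side. Each rectangle is then replaced by four signed corners, and all the corners go into one dominance counting structure.

Our ingredients have the following precedents. Viewing two consecutive points of one color as a planar point is the classical approach to flat colors, due to Gupta, Janardan and Smid~\cite{GJS}. The fact that a tree gives rise to only $O(n\log n)$ distinct consecutive pairs is known in text indexing. There it underlies the heavy-path structure of Navarro and Thankachan~\cite{NT}; see also~\cite{AM}. Grouping vertices by the logarithm of their size is also standard~\cite{HT}. Finally, a close offline relative of HCC was posed as the task \emph{Tourism} at the 2023 JOI Spring Camp. The solutions we recall use heavy paths, or halve the sequence recursively and compress the tree for each part. The halving in Section~\ref{sec:general} is borrowed from the latter.

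\subsection{Our Results}
We replace the chain of reductions by a single identity, which is valid for every DAG (Lemma~\ref{lem:reduce}). We then bound the number of terms in the identity by a direct argument (Lemma~\ref{lem:count}). The resulting data structure is one number and one dominance counting structure. It answers an HCC query with one dominance query and one subtraction.

The reduction (Theorem~\ref{thm:main}) is proved from scratch. The space and query bounds of~\cite{AKL} follow by inserting the range counting bound used there (Corollary~\ref{cor:main}). We import that bound and do not prove it; Section~\ref{sec:prelim} records a caveat about its source, which applies equally to the original proof.

Section~\ref{sec:general} is not needed for the main result. It applies the same identity to arbitrarily oriented trees and to general DAGs.

\section{Technical preliminaries}\label{sec:prelim}
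Logarithms are to base two. The reduction only compares coordinates and adds or subtracts weights, which may have either sign. Running times refer to the word RAM, with word-sized coordinates and constant-time addition and subtraction of weights. For other coordinates, add the cost of two predecessor searches to each query.

\begin{fact}\label{fact:dom}
For any constant $\varepsilon>0$, weighted 2D dominance counting on $m$ points can be solved with
\begin{itemize}
\item[(a)] $O(m\log m/\log\log m)$ space and $O(\log m/\log\log m)$ query time, as quoted in \cite[Section~1.2]{AKL} from~\cite{JMS};
\item[(b)] $O(m\log^{1+\varepsilon}m)$ space and $O(\log m/\log\log m)$ query time (folklore; see Appendix~\ref{app:dom});
\item[(c)] $O(m)$ space and $O(\log^{2+\varepsilon}m)$ query time~\cite{Chazelle}.
\end{itemize}
\end{fact}

The caveat concerns (a). The bounds announced in~\cite{JMS} are for unit weights, and we have not located a proof of the weighted form stated in~\cite{AKL}. Only the first pair of bounds in Corollary~\ref{cor:main} depends on it. With (b) in place of (a), both our proof and the original one keep the same query time and use $O(n\log^{2+\varepsilon}n)$ space.

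\begin{definition}
For a vertex $v$, let $P_v$ be the set of points of $P$ whose color reaches $v$. The \emph{gaps} of $v$ are the maximal open intervals of $\R\setminus P_v$, including the two unbounded ones.
\end{definition}

A vertex with $P_v=\emptyset$ is never counted, so we delete all such vertices. Different vertices may have the same interval as a gap, and we count such an interval once.

\section{Hierarchical Color Counting on Trees}

\subsection{A Data Structure}

\begin{theorem}\label{thm:main}
Weighted or unweighted HCC in $\R$ on a category tree reduces to weighted 2D dominance counting on at most $2n(\log n+1)$ points. Each HCC query costs one dominance query and one subtraction.
\end{theorem}

The theorem is the combination of the next two lemmas.

\begin{lemma}\label{lem:reduce}
If the vertices of a DAG $\G$ have $m$ distinct gaps in total, then HCC on $\G$ reduces to weighted 2D dominance counting on $m$ points, at the cost of one dominance query and one subtraction per query.
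\end{lemma}
\begin{proof}
Let $W$ be the total weight of all vertices. For each gap $J$, let $W_J$ be the total weight of the vertices that have $J$ as a gap. A query $I$ fails to count $v$ exactly when $I\cap P_v=\emptyset$, that is, when $I$ lies in a gap of $v$. This gap is unique, because the gaps of $v$ are disjoint. Hence
\[
  \text{answer}(I)\;=\;W-\sum_{J\supseteq I}W_J .
\]
Now $(a,b)\supseteq[x,y]$ means that $a<x$ and $-b<-y$. So store each gap $J=(a,b)$ as the point $(a,-b)$ with weight $W_J$, treating $-\infty$ as a coordinate below all others. The sum is then the answer to the dominance query $(x,-y)$.
\end{proof}

\begin{lemma}\label{lem:count}
The vertices of a category tree have at most $2n(\log n+1)$ distinct gaps.
\end{lemma}
\begin{proof}
Any two sets $P_u,P_v$ are nested or disjoint: if they share a point $p$, then $u$ and $v$ both lie on the path from $\C(p)$ to the root.

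Fix $k\in\{0,\dots,\lfloor\log n\rfloor\}$, and consider only the vertices $v$ with $2^k\le|P_v|<2^{k+1}$ and their gaps. Let each point of $P$ mark the longest gap that starts at it and the longest gap that ends at it, if these exist. This marks at most $2n$ gaps, so it suffices to show that every gap is marked.

An unbounded gap is marked by its finite endpoint. Suppose that a bounded gap $(a,b)$ of a vertex $v$ is unmarked. Then some vertex $s$ has a longer gap starting at $a$, and some vertex $t$ has a longer gap ending at $b$. Thus
\[
  P_s\cap\{a,b\}=\{a\},\qquad P_t\cap\{a,b\}=\{b\},\qquad P_v\cap\{a,b\}=\{a,b\}.
\]
Since any two of these three sets are nested or disjoint, $P_s$ and $P_t$ are disjoint subsets of $P_v$. Therefore $|P_v|\ge 2^k+2^k$, a contradiction.
\end{proof}

Applying Fact~\ref{fact:dom} with $m=O(n\log n)$ gives the main theorem of~\cite{AKL} (Theorem~2 of the arXiv version), together with the other trade-off mentioned there.

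\begin{corollary}\label{cor:main}
By Fact~\ref{fact:dom}(a), weighted or unweighted HCC in $\R$ on a category tree can be solved with $O(n\log^2 n/\log\log n)$ space and $O(\log n/\log\log n)$ query time. By (b), it can be solved with $O(n\log^{2+\varepsilon}n)$ space and the same query time. By (c), it can be solved with $O(n\log n)$ space and $O(\log^{2+\varepsilon}n)$ query time.
\end{corollary}

\subsection{A Lower Bound on the Number of Gaps}
Lemma~\ref{lem:count} is tight up to a factor of $2+o(1)$, as the familiar bit-reversal example shows. Let $n=2^h$ and $P=\{1,\dots,n\}$. Take the complete binary tree whose vertices at depth $k$ are the residue classes modulo $2^k$, ordered by inclusion, and color each point by its class modulo $n$. Then $(a,a+2^k)$ is a gap whenever $0\le k<h$ and $1\le a\le n-2^k$. This gives $n\log n-n+1$ distinct gaps.

\section{General Hierarchical Color Counting Queries}\label{sec:general}
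Lemma~\ref{lem:reduce} does not use the tree structure, so for any other hierarchy it remains only to count gaps.

\begin{theorem}\label{thm:general}
(i) If $\G$ is a tree with arbitrarily oriented edges, it has at most $n\lceil\log n\rceil+2n$ distinct gaps.
(ii) If $\G$ is any DAG with $O(n)$ vertices, it has $O(n^{3/2})$ distinct gaps.
\end{theorem}
\begin{proof}
(i) At most $2n$ gaps are unbounded. To count the others, halve the sorted set $P$ recursively, using $\lceil\log n\rceil$ levels. The endpoints of each bounded gap are separated at some step, where a run of consecutive points is split into a left half $A$ and a right half $B$. It suffices to show that at most $|A|+|B|$ gaps $(a,b)$ have $a\in A$ and $b\in B$.

For $a\in A$, let $V_a$ be the set of vertices $v$ such that $a$ is the last point of $P_v\cap A$. For $b\in B$, let $V_b$ be the set of vertices $v$ such that $b$ is the first point of $P_v\cap B$. The sets $V_a$ are pairwise disjoint, and so are the sets $V_b$. Each $V_a$ is connected: if $v\in V_a$, then every $u$ on the directed path from $\C(a)$ to $v$ satisfies $a\in P_u\subseteq P_v$, and so $u\in V_a$. Likewise, each $V_b$ is connected.

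Root the underlying undirected tree anywhere. If $(a,b)$ is a gap of $v$, then the subtrees $V_a$ and $V_b$ share $v$, so one of them contains the topmost vertex of the other. Charge the gap to $a$ if $V_b$ contains the top of $V_a$, and to $b$ otherwise. By disjointness, no point is charged twice.

(ii) A gap is determined by its left endpoint and the number of points of $P$ inside it. So $O(n^{3/2})$ gaps contain fewer than $\sqrt n$ points. The gaps of one vertex are disjoint, so each vertex has at most $\sqrt n$ further gaps.
\end{proof}

By (i), Corollary~\ref{cor:main} holds for every orientation of the tree. By (ii) and Fact~\ref{fact:dom}(b), weighted HCC on a sparse DAG can be solved with $\tilde O(n^{3/2})$ space and $O(\log n/\log\log n)$ query time. This recovers the space bound of~\cite{AKL} for DAGs. The threshold $\sqrt n$ is theirs, but they use it to build separate structures for short and long queries, whereas here it appears only in the count.

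\appendix
\section{A Range Tree for Weighted Dominance Counting}\label{app:dom}
We recall the standard construction behind Fact~\ref{fact:dom}(b). Sort the points along each axis, breaking ties arbitrarily. Two fusion tree searches~\cite{FW}, which need linear space and $O(\log m/\log\log m)$ time, turn a query into a pair $(i,r)$. The task is then to sum the weights of the points that are among both the $i$ leftmost and the $r$ lowest.

Append a rightmost dummy point of weight zero, placed above all others. Build a balanced tree on the left-to-right order, with fan-out a power of two $f=\Theta(\log^\varepsilon m)$. Consider a node with $s$ points below it. For each $r\in\{0,\dots,s\}$ and each child $c$, it stores two numbers about its $r$ lowest points: the total weight of those in children to the left of $c$, and the number of those in $c$.

A query walks from the root to the $(i+1)$-st leaf, following the base-$f$ digits of $i$. At each step it adds the first number to the answer and replaces $r$ by the second. There are $O(\log m/\log\log m)$ levels, and each takes $O(mf)$ space and $O(1)$ query time.

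\end{document}
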